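# The exact sky of an observer in the maximally extended Kerr metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which stars can be seen through the ring of the Kerr metric, for every spin. A star is visible if and only if its latitude and that of the observer obey one explicit inequality. Its longitude plays no role, contrary to an earlier expectation, and every visible star has infinitely many images. We also prove that an observer outside the inner horizon sees every visible positive-$r$ sky in full, infinitely many times. Finally, we give the partition of the observer's sky into lit and dark patches, including the extremal and naked cases.

## 1. Introduction

Kerr's solution dates from 1963 [1], and its maximal analytic extension from a few years later [2,3]. Only its exterior is thought to describe real black holes, and most optical studies stay there. The extension is much richer. It has infinitely many asymptotic regions, some of which lie beyond the ring singularity, at $r\to-\infty$.

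Riazuelo [4] explored it for $a<M$, both analytically and by ray tracing. He listed the regions visible from each position and described the dark patches left by bounded null geodesics. He noticed that only a limited range of latitudes is seen through the ring, and expected longitudes to be limited too. He left the cases $a\ge M$ open.

Maliborski and Sutter [5] then studied an observer at $r=-\infty$. They identified an invisible belt around the equator, plotted its edge, and found multiple images by ray tracing. To our knowledge, no earlier work establishes which of the remaining stars are actually seen.

The aim of this paper is to answer that question exactly. For an observer at colatitude $\theta_o$, a star at colatitude $\theta_\star$ on the far side of the ring is visible **if and only if** it lies in the same hemisphere and

$$
a\,|\sin\theta_o-\sin\theta_\star|\,\sqrt{r^2-2Mr+a^2}\;<\;r^2+a^2(1-\sin\theta_o\sin\theta_\star)\quad\text{for all } r\le0 .
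\tag{1}
$$

It then has infinitely many images, whatever its longitude. This holds for every $a>0$, and for every observer with $r\ge0$ looking toward $r=-\infty$ or with $r\le-a$ looking toward $r=+\infty$.

We also show that the other positive-$r$ universes are seen whole from outside the inner horizon. The existence of infinitely many images was known for a source and an observer in the same exterior, by Morse theory [6]. Lastly, we classify the dark patches for all spins with a single formula, which reveals a configuration not described in Ref. [4].

We fix notation in §2, sort the rays by origin in §3, and treat the dark patches in §4. In §5 we establish a mechanism that produces infinitely many images. It is applied to the ring in §6 and to the positive-$r$ skies in §7.

## 2. Background material

### 2.1 Equations of motion

We take $M>0$ and $a>0$. We write $\Delta=r^2-2Mr+a^2$, and $D=\sqrt\Delta$ wherever $\Delta\ge0$. For $a\le M$ the horizons are at $r_\pm=M\pm\sqrt{M^2-a^2}$.

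A null geodesic has energy $E$, angular momentum $L$ and Carter constant $C\ge0$. We use Boyer–Lindquist coordinates and the Mino time $\tau$, defined by $d\tau=dp/(r^2+a^2\cos^2\theta)$ with $p$ affine. The equations of motion are [3,7]

$$
\Big(\frac{dr}{d\tau}\Big)^2=R=P^2-C\Delta,\qquad P=(r^2+a^2)E-aL,
\tag{2}
$$

$$
\Big(\frac{d\theta}{d\tau}\Big)^2=\Theta=C-\Big(aE\sin\theta-\frac{L}{\sin\theta}\Big)^2,\qquad
\frac{d\varphi}{d\tau}=\frac{aP}{\Delta}-aE+\frac{L}{\sin^2\theta}.
\tag{3}
$$

We use the following standard facts [3,7].

- The coordinate $\theta$ is continuous through the disc $r=0$. Hemispheres refer to this coordinate.
- Along a ray, $r$ reverses at a simple root of $R$ and approaches a multiple root only asymptotically.
- A ray that meets no root reaches $r=\pm\infty$ in finite Mino time, with limiting values of $\theta$ and $\varphi$.
- Only rays confined to the equatorial plane can hit the ring.

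For $E=1$, the polynomial $R$ is monic, has no cubic term, and has linear coefficient $2MC$. If $e\neq0$ is a double root, it follows that

$$
R=(r-e)^2\Big[(r+e)^2-\frac{MC}{e}\Big].
\tag{4}
$$

When $C>0$ and $e\ne M$, the conditions $R(e)=R'(e)=0$ give

$$
P(e)=\frac{2e\Delta(e)}{e-M},\qquad C=\frac{4e^2\Delta(e)}{(e-M)^2},\qquad aL=e^2+a^2-P(e).
\tag{5}
$$

### 2.2 Regions of the maximal extension

We keep the labels of Ref. [4]. For $a<M$:

- region 1 is an exterior and region 3 is its mirror;
- region 2 is the ingoing inter-horizon region;
- regions 5 and 6 have $0<r<r_-$, and continue into the negative-$r$ regions 7 and 8;
- region 12 is the outgoing inter-horizon region that follows them.

Subtracting 8 from a label moves one block into the past. Future-directed rays have $P>0$ in regions 1, 5 and 7, and $P<0$ in regions 3, 6 and 8. The isometry $(t,\varphi)\to(-t,-\varphi)$ exchanges these two sides, so observers in regions 3, 6 and 8 need no separate treatment.

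For $a=M$ only regions 1, 5 and 7 (mod 8) remain. For $a>M$ there is a single block, whose two ends we call 1 and 7.

A *star* is a point $(\theta_\star,\varphi_\star)$ of the celestial sphere of one end, shining at all times. An *image* is a direction on the observer's sky whose ray comes from that star.

Throughout, the observer is at $(r_o,\theta_o)$, off the horizons and off the equatorial plane. By symmetry we take $0\le\theta_o<\pi/2$. The observer's velocity is irrelevant, since aberration is a homeomorphism of the sky.

## 3. Classifying geodesics

### 3.1 Coordinates on the observer's sky

Put $x_o=a\sin\theta_o$, $y=a\cos\theta_o>0$ and $\Sigma_o=r_o^2+y^2$. For $C>0$, define $\psi$, $w$ and $b$ at the observer by

$$
\Big(\frac{L}{\sin\theta_o}-aE\sin\theta_o,\ \frac{d\theta}{d\tau}\Big)=\sqrt C\,(\cos\psi,\sin\psi),\qquad w=\frac{E}{\sqrt C},\qquad b=x_o\cos\psi .
$$

Then

$$
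P(r)/\sqrt C=(r^2+y^2)\,w-b .
$$

On the axis, $b=0$ and $\psi$ is the azimuth of the ray.

In Carter's orthonormal frame, $\psi$ is the longitude of the ray about the radial direction, as in Ref. [8]. Let $\chi$ be the angle from that direction. Equation (2) shows that $\Sigma_ow-b$ equals $D(r_o)/\sin\chi$ if $\Delta(r_o)>0$, and $\pm\sqrt{-\Delta(r_o)}\cot\chi$ if $\Delta(r_o)<0$. The two poles of the sky are the principal rays, for which $C=0$ and $R>0$ everywhere.

We introduce the potential

$$
V(r,b)=\frac{b+D(r)}{r^2+y^2}.
$$

A radius is forbidden ($R<0$) exactly when $\Delta>0$ and $-V(r,-b)<w<V(r,b)$. At fixed $r$, the edge of this set is one of the conics studied by Wong and Mummery [9].

If $\Delta(r_o)>0$, each meridian of the sky consists of an ingoing half and an outgoing half. On each half, $w$ increases from $V(r_o,b)$ at the equator of the sky to $+\infty$ at the pole. Between the horizons, $w$ runs once over $\mathbb R$ along each meridian.

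### 3.2 Shape of the potential

Differentiation gives

$$
\partial_rV=\frac{2r\,[G(r)-b]}{(r^2+y^2)^2},\qquad G=\frac{(r^2+y^2)(r-M)}{2rD}-D,
$$

$$
G'=\frac{r^2+y^2}{2r^2D^3}\,\big[M(a^2-M^2)-(r-M)^3\big].
\tag{6}
$$

In the exterior, this monotonicity is the known reason why the shadow edge is a simple closed curve [10]. We need it for all $r$. Three properties follow.

**(i)** On $r<0$, $G$ increases from $-\infty$ to $+\infty$. Hence $V$ is positive there, tends to $0$ at $-\infty$, and has a single maximum $N(b)$, at a radius $n(b)<0$. Moreover $D(-a)>\sqrt2\,a$, so

$$
G(-a)=-D(-a)\,\frac{2a^2+x_o^2}{4a^2}<-x_o .
$$

Therefore $-a<n(b)<0$.

**(ii)** For $r>0$ we have $V(r,b)<V(0,b)<N(b)$. Indeed, with $\rho=\sqrt{r^2+a^2}$, we have $V<(b+\rho)/(\rho^2-x_o^2)$. The right-hand side decreases with $\rho$ and equals $V(0,b)$ at $\rho=a$.

**(iii)** For $a\le M$ and $r>r_+$, $G$ decreases to $-\infty$. It starts from $+\infty$ if $a<M$, and from $(M^2+y^2)/2M$ if $a=M$. Hence $V$ has a single maximum $A(b)>0$ on $r\ge r_+$, at a radius $e(b)$, and then decreases to $0$.

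We call a direction *critical* when its polynomial $R$ has a multiple root. By Eq. (6), each meridian contains finitely many such directions. The descriptions of patches in §3 and §4 are understood up to these directions.

### 3.3 The different types of rays

If $-N(-b)<w<N(b)$, property (i) shows that $R$ is negative somewhere on $r<0$. If $w$ lies outside the closure of this interval, property (ii) shows that $R$ has no real root. We then speak of a *transit* ray.

Suppose first that $\Delta(r_o)>0$, so that $w\ge V(r_o,b)>-N(-b)$. Put

$$
H(b)=\max\{V(r,b):\ r\ge r_o,\ \Delta(r)\ge0\}.
$$

There are three cases.

1. **$w>N(b)$.** This is a transit ray. It comes from a negative end if it is outgoing, and from a positive end if it is ingoing.
2. **$w<N(b)$ and $r_o\le n(b)$.** There is a root above $r_o$ and none below, so the ray comes from the negative end.
3. **$w<N(b)$ and $r_o>n(b)$.** There is a root below $r_o$. If $w>H(b)$, there is none above, and the ray comes from a positive end with $E>0$. Otherwise the direction belongs to the zone

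$$
Z=\{r_o>n(b),\ \ V(r_o,b)\le w<H(b)\}.
$$

Rays in $Z$ have a root on each side of $r_o$ and are bounded, with one exception. If $a<M$ and $r_o<r_-$, a ray can pass above $V(r,b)$ on $[r_o,r_-]$ and below $-V(r,-b)$ on $r\ge r_+$. It then comes from region 3 (see §4.2). By (i) and (ii), $Z$ is empty when $r_o\le0$.

For an observer in region 1 with $a\le M$, the outgoing rays with $A(b)<w<N(b)$ have crossed the horizons and come from region $-7$. All other rays from a positive end come from region 1.

In region 2, rays come from region 1 if $w>A(b)$, come from region 3 if $w<-A(-b)$, and are bounded in between. The same holds in region 12, except that the transit rays there come from regions 7 and 8.

Apart from the edge of $Z$, each boundary found above is a continuous graph $\chi(\psi)$ over the whole circle. This gives the following partition of the sky.

| Observer | Patches |
|---|---|
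| Region 1, $a\le M$ | disc of 1, annulus of $-7$, disc of $-1$; $Z$ lies between the first two |
| Region 2 | disc of 1, dark annulus, disc of 3 |
| Region 12 | disc of 7, annulus of 1, dark annulus, annulus of 3, disc of 8 |
| Region 5, or $r_o>0$ with $a>M$ | disc of 7, the zone $Z$, and region 1 on the rest |
| $r_o\le0$ | disc of 7, disc of 1 |

## 4. Bounded geodesics

### 4.1 Dark disc and dark annulus

Let $r_o>0$ and $\Delta(r_o)>0$. The zone $Z$ meets a meridian when $V(r,b)>V(r_o,b)$ for some $r>r_o$. This inequality is linear in $b$, and solving it gives $b<\beta$, where

$$
\beta=\Sigma_o\,\kappa(r_o)-D(r_o),\qquad
\kappa(r_o)=\sup_{r>r_o,\ \Delta\ge0}\frac{D(r)-D(r_o)}{r^2-r_o^2}.
\tag{7}
$$

Note that $\kappa$ does not depend on the observer's latitude.

On each meridian, $Z$ is a segment centred on the equator of the sky, and its length is continuous in $\psi$. Since $b=x_o\cos\psi$, we obtain the following.

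**For every spin, $Z$ is empty if $\beta\le-x_o$, a disc if $-x_o<\beta\le x_o$, and an annulus if $\beta>x_o$.**

For $a\le M$ and $r_o>r_+$, property (iii) gives $\beta=G(r_o)$. When $a<M$, the disc and the annulus are then the dark crescent and dark shell of Ref. [4].

For $a>M$, trapped caps and belts have been found in constructions of light escape cones [11]. Equation (7) says exactly where each occurs in the Kerr metric.

For $a=M$ the supremum is elementary:

$$
\kappa=\frac1{2r_o}\quad(r_o>M),\qquad
\kappa=\frac{1}{2\big(\sqrt M+\sqrt{M-r_o}\big)^2}\quad(r_o<M).
$$

Thus $\beta<(M^2+y^2)/2M$, and this bound is approached as $r_o\to M$. An extremal dark annulus therefore occurs at some radius if and only if $\sin\theta_o<\sqrt3-1$.

### 4.2 Inside the inner horizon

Now let $a<M$ and $0<r_o<r_-$. Put $h(b)=\max_{r_o\le r\le r_-}V(r,b)$ and

$$
X=\{V(r_o,b)\le w<h(b)\},\qquad Y=\{V(r_o,b)\le w<-A(-b)\}.
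$$

The closure of $Y$ lies in $Z$, because $-A(-b)<0<A(b)$.

We claim that $X\subset Y$. Suppose $h(b)>V(r_o,b)$. Since $\partial_rV\to-\infty$ at $r_-$, the maximum is attained at an interior radius $r_1$, and there $h=D'(r_1)/2r_1<0$.

For $w=h$, the polynomial $R$ has a double root at $r_1$. It has a third root in $(0,r_o)$ by (ii), and a fourth, negative one by (i). It therefore has no root in $r\ge r_+$, which means $h\notin[-A(-b),A(b)]$. Since $h<0$, we get $h<-A(-b)$, as claimed.

Region 3 is thus seen on $Y\setminus X$, which is nonempty whenever $Y$ is. The sets $X$ and $Z\setminus Y$ are dark.

Solving for $b$ as before, $Y$ meets a meridian when $b<-\Sigma_o\kappa_3-D(r_o)$, where

$$
\kappa_3=\max_{r\ge r_+}\frac{D(r)+D(r_o)}{r^2-r_o^2}\ \ge\ \kappa .
$$

So $Y$ is a disc if $x_o>\Sigma_o\kappa_3+D(r_o)$, and is empty otherwise. The set $X$ obeys the criterion of §4.1, with the supremum in Eq. (7) restricted to $r\le r_-$. That supremum is negative, so $X$ is empty or a disc. It is the secondary bubble of Ref. [4].

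Because $\kappa_3\ge\kappa$, $Y$ is empty whenever $Z$ is an annulus. Four configurations remain:

1. There is no dark patch.
2. There is a dark disc.
3. A dark ring surrounds region 3, which may itself contain the dark disc $X$.
4. Region 3 is invisible, and a dark annulus separates **two patches of region 1**, one of which surrounds region 7.

Ref. [4] takes the shell to enclose region 3 until it turns into a bubble, so the fourth configuration is missing there. It occurs for every $0<a<M$, as we now show.

As $r_o\to r_-$, both $\kappa$ and $\kappa_3$ tend to

$$
\kappa_0=\max_{r>r_+}\frac{D(r)}{r^2-r_-^2}<\frac1{2M},
$$

while $\Sigma_o\to2Mr_--x_o^2$. The maximum is attained at $r=\frac12\big[3M-r_-+\sqrt{(9M-r_-)(M-r_-)}\big]$. The equation $x_o=\kappa_0(2Mr_--x_o^2)$ then defines a colatitude $\theta_c\in(0,\pi/2)$:

$$
a\sin\theta_c=\frac{\sqrt{1+8Mr_-\kappa_0^2}-1}{2\kappa_0}.
\tag{8}
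$$

Just inside the inner horizon, the observer sees configuration 4 if $\theta_o<\theta_c$, and configuration 3 if $\theta_o>\theta_c$.

Finally, any ray from region 3 that enters region 5 satisfies $V(r_-,b)<-A(-b)$, which forces $\sin\theta_o>\sin\theta_c$. This argument uses only the constants of motion, so it applies at every colatitude that the ray visits. Hence **light from region 3 can reach region 5 only if both the star and the observer lie in the belt $\theta_c<\theta<\pi-\theta_c$.**

## 5. Multiple images

From now on we set $E=1$. Rays with $E<0$ follow from the mirror isometry.

### 5.1 Dealing with horizon crossings

All the rays used in this section have $P>0$ for every $r$. On a leg where $r$ is monotonic, the azimuth that is regular at the horizons is

$$
\tilde\varphi=\varphi-\operatorname{sgn}\Big(\frac{dr}{d\tau}\Big)\int\frac{a\,dr}{\Delta}.
$$

Equations (2) and (3) give a form of the "shortcut" equation of Ref. [4]:

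$$
\frac{d\tilde\varphi}{d\tau}=\frac{aC}{P+\sqrt R}-a+\frac{L}{\sin^2\theta}.
\tag{9}
$$

The first term is bounded.

We convert between $\tilde\varphi$ and $\varphi$ only at infinity, at a turning point, or at the observer. None of these lies on a horizon, so the conversions add only bounded terms that are continuous in the constants of motion.

### 5.2 Rays that linger near a spherical orbit

Consider a smooth family of spherical photon orbits, of radius $e(L)$ and Carter constant $C_c(L)$. Here $L$ ranges over an interval $[L_1,L_2]$ that does not contain $0$. We assume that $R''(e)>0$ and that the other real roots of $R$ are simple. The azimuthal advance over one polar period is

$$
\Phi(L)=\oint\Big[\frac{aP(e)}{\Delta(e)}-a+\frac{L}{\sin^2\theta}\Big]d\tau .
\tag{10}
$$

We make three further assumptions.

- **(a)** Both $\theta_o$ and $\theta_\star$ lie strictly inside the polar range of each orbit.
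- **(b)** For one choice of sign, one choice of radial direction at the observer, and all small $\delta>0$, the ray with $C=C_c(L)\pm\delta$ comes from the star's end. On its way it passes through $e$, or turns at a root that tends to $e$ as $\delta\to0$.
- **(c)** $\Phi(L_1)\ne\Phi(L_2)$.

We show that **the star then has infinitely many images, whatever its longitude.**

Let $T(L,\delta)$ be the Mino time from infinity to the observer. It is continuous. Near $e$ we have $R\le\text{const}\,[(r-e)^2+\delta]$, so $T\to\infty$ uniformly in $L$ as $\delta\to0$. The time spent outside any fixed neighbourhood of $e$ stays bounded, because the other roots are simple.

Choose the sign of $d\theta/d\tau$ at the observer so that the ray, traced backward, heads toward $\theta_\star$. Let $T_\theta$ be its polar period, and put

$$
\nu(L,\delta)=\frac1{T_\theta}\bigg(T-\Big|\int_{\theta_o}^{\theta_\star}\frac{d\theta}{\sqrt\Theta}\Big|\bigg).
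$$

By (a), $\nu$ is continuous. Whenever $\nu$ is a positive integer, the ray starts at colatitude $\theta_\star$.

Let $\Psi(L,\delta)$ be the total azimuth swept by the ray, not reduced modulo $2\pi$. The ray spends all but a bounded time near $e$, where the first term of Eq. (9) is close to $aC_c/P(e)=aP(e)/\Delta(e)$. The last term is periodic. Hence

$$
\Psi/\nu\to\Phi(L)\quad\text{uniformly in } L \text{ as }\delta\to0 .
$$

Put $\eta=|\Phi(L_1)-\Phi(L_2)|/4$. Fix $\delta_0$ such that $\nu>0$ and $|\Psi/\nu-\Phi|<\eta$ for all $\delta\le\delta_0$. For each large integer $m$, choose $\Psi_m\equiv\varphi_o-\varphi_\star\pmod{2\pi}$ such that $\Psi_m/m$ is within $\eta$ of $\frac12[\Phi(L_1)+\Phi(L_2)]$.

Now consider the rectangle $[L_1,L_2]\times[\delta_m,\delta_0]$, with $\delta_m$ small enough.

- The function $\nu-m$ is negative on the side $\delta=\delta_0$ and positive on the side $\delta=\delta_m$.
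- The function $\Psi/\nu-\Psi_m/m$ has opposite signs on the sides $L=L_1$ and $L=L_2$.

By the Poincaré–Miranda theorem, two such continuous functions have a common zero. There $\nu=m$ and $\Psi=\Psi_m$, so the ray is an image of the star. Different values of $m$ give different rays, which proves the claim.

If the star or the observer is on the axis, we use the single orbit with $L=0$, and (c) is not needed. The function $\nu(0,\delta)$ takes every large integer value, by continuity. The longitude is then either irrelevant, or can be fixed by rotating the ray about the axis.

## 6. The window through the ring

### 6.1 Latitudes that can be connected

Write $\ell=aL$, $k=\sqrt C$ and $x=a\sin\theta$. If $R>0$ everywhere, then $P$ cannot vanish on $r\le0$, where $\Delta>0$. Also $R(r)-R(-r)=4MCr$. A ray is therefore a transit ray if and only if

$$
\ell+kD(r)<r^2+a^2\qquad\text{for all }r\le0 .
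\tag{11}
$$

The polar equation reads

$$
x^2\Theta=k^2x^2-(x^2-\ell)^2 ,
\tag{12}
$$

so $|x^2-\ell|\le kx$ along the ray. At $r=0$, Eq. (11) gives $a^2-\ell>ka$. This excludes $x=a$, so a transit ray stays in one hemisphere.

Let $x_1\le x_2$ be the values of $x$ at two points of the ray, with $x_2>0$. Then

$$
x_2^2-\ell\le kx_2,\qquad \ell-x_1^2\le kx_1 .
$$

Adding these gives $k\ge x_2-x_1$. On $r\le0$ we have $D\ge a>x_2$, so

$$
\ell+kD\ \ge\ x_2^2+k(D-x_2)\ \ge\ x_1x_2+(x_2-x_1)D .
$$

Combined with Eq. (11), this is inequality (1), which is trivial when $x_2=0$. Thus (1) is necessary for a transit ray to join the two latitudes.

Solving (1) for $x_2$ gives $x_2<S(x_1)$, where

$$
S(x)=\min_{r\le0}\frac{r^2+a^2+xD}{D+x}=\min_{r\le0}\Big[D+\frac{2Mr}{D+x}\Big],\qquad 0\le x<a .
\tag{13}
$$

The first form shows that $S(x)>x$. The bracket in the second form equals $a$ at $r=0$, where its slope is $2M/(a+x)-M/a>0$. So the minimum is attained at some $r<0$, and $S(x)<a$. For $r<0$ the bracket increases with $x$, so the continuous function $S$ is strictly increasing.

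### 6.2 Every allowed star is seen

For $0\le u<a$, take

$$
\ell=u\,S(u),\qquad k=S(u)-u .
$$

Equation (12) becomes $x^2\Theta=(S(u)^2-x^2)(x^2-u^2)$, so the polar range is exactly $u\le x\le S(u)$.

By Eq. (13), inequality (11) holds in its non-strict form, with equality at some $e<0$. Thus $e$ is a double root of $R$. Equation (4) shows that $R''(e)>0$ and that there is no other real root. Also $P>0$ everywhere, since $\ell<a^2$.

As $u$ increases, $L$ increases over $[0,a)$. We obtain a family of spherical orbits with $C_c(L)=\min_{r\le0}P^2/\Delta$. For $0<L<a$ it is analytic in $L$, because the minimum is nondegenerate. Appendix A.1 shows that $\Phi$ is not constant on this family.

Let $x_1$ and $x_2$ be the smaller and the larger of $a\sin\theta_o$ and $a\sin\theta_\star$, and suppose that $x_2<S(x_1)$. If $x_1>0$, every $u$ slightly below $x_1$ satisfies $u<x_1\le x_2<S(u)$. This gives assumption (a) on an interval of $L$. Since $\Phi$ is analytic and not constant, (c) holds on a subinterval. If $x_1=0$, we use the orbit with $L=0$.

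By Eq. (11), the rays with $C=C_c-\delta$ are transit rays. The constants of each orbit correspond to a direction on the observer's sky, so $e=n(b)$ for some $b$. Assumption (b) therefore holds as soon as all the radii $n(b)$ lie between the observer and the star. In that situation, §3.3 also shows that only transit rays come from the star's end, so the necessary condition of §6.1 applies.

Since $-a<n(b)<0$, we have proved the main result.

**Let $a>0$. Consider a negative end seen from $r_o\ge0$ (any of those listed in the table), or the positive end seen from $r_o\le-a$. A star of that end is visible if and only if $\cos\theta_\star>0$ and inequality (1) holds. Every visible star has infinitely many images.**

The proof covers any observer separated from the end by all the radii $n(b)$, including $r_o=-\infty$.

### 6.3 Explicit form of the window

The visible stars form the band

$$
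S^{-1}(x_o)<a\sin\theta_\star<S(x_o),
$$

where the lower bound is dropped if $x_o<S(0)$. The band contains all longitudes, so the restriction in longitude expected in Ref. [4] does not exist.

The upper bound is the edge of the equatorial belt of Ref. [5], which is therefore sharp. The lower bound shows that a polar cap is also hidden whenever $x_o>S(0)$. Setting $r=-at$ in (1) shows that the window depends only on $a/M$, and widens as $a/M$ increases.

On the edge of the window, $x_2-x_1=k$ and $(x_1+x_2)^2=k^2+4\ell$. Equation (5) then gives the graph $x_2=S(x_1)$ in closed parametric form:

$$
x_{1,2}=\frac{\sqrt{M(Ma^2-3Me^2+2e^3)}\ \pm\ eD(e)}{M-e},\qquad e<0,\quad x_1\ge0 .
$$

For $a=M$, put $t=\sqrt{1+2e/M}$. Then $1+x_1/M=(1+t)^2/2$ and $1-x_2/M=(1-t)^2/2$, and $t$ can be eliminated. Let $\lambda_>$ and $\lambda_<$ be the larger and the smaller of the two latitudes $\pi/2-\theta$. The extremal visibility condition is then simply

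$$
\cos\frac{\lambda_>}{2}+\sin\frac{\lambda_<}{2}>1 .
\tag{14}
$$

For example, an observer on the axis sees exactly the stars above latitude $2\arcsin(1-1/\sqrt2)\simeq34^\circ$.

## 7. Skies that are seen whole

Let $a\le M$, and place the observer in region 1, 2 or 12. We now use the exterior spherical orbits with small $|L|$, for which $C_c(L)=\min_{r>r_+}P^2/\Delta$.

For these orbits $P>0$ everywhere. By Eqs. (4) and (6), $e$ is a nondegenerate double root and the two other roots are simple. These two roots lie below $r_-$, since $R\ge0$ on $r\ge r_+$ and $R>0$ on $[r_-,r_+]$.

At $L=0$ we have $C_c>a^2$, so $\Theta>0$ at every latitude. Any two off-axis colatitudes therefore satisfy (a) for all sufficiently small $L\ne0$.

Appendix A.2 shows that the analytic function $\Phi$ is not constant on at least one of the branches $L>0$ and $L<0$. We can thus satisfy (c) on an interval arbitrarily close to $0$. By Eq. (5), $e$ determines $L$, so we can also arrange that $e(L)\ne r_o$ on this interval.

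Assumption (b) is met by the following rays.

| Observer | End | Rays |
|---|---|---|
| Region 1, $r_o\le e$ | 1 | ingoing, $C=C_c-\delta$ |
| Region 1, $r_o>e$ | 1 | outgoing, $C=C_c+\delta$ |
| Region 1 | $-7$ | outgoing, $C=C_c-\delta$ |
| Region 2 or 12 | 1 | $C=C_c-\delta$ |

The mirror isometry gives region 3 as seen from regions 2 and 12. The orbit with $L=0$ deals with a star or an observer on the axis.

**For $a\le M$ and $r_o>r_-$, every star of every positive end listed in the table of §3.3 has infinitely many images.**

Together with §6, this determines, for all such observers and for every star of the maximal extension, whether that star is seen.

## 8. Conclusion

For $a\le M$ and an observer outside the inner horizon, the visibility problem now has a complete answer. Each visible positive-$r$ sky is seen whole. Each visible negative-$r$ sky is seen exactly on the band (1). Every star that is seen has infinitely many images. The band, and the partition of the observer's sky, have been obtained for all spins.

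We have left aside observers lying exactly on a horizon or in the equatorial plane. For observers inside the inner horizon or around a naked singularity, we have not determined the exact visible set of an end that is not separated from them by the negative spherical orbits. Rays with a turning point contribute in that case, and we know of no closed form.

## Appendix A. The azimuthal advance is not constant

### A.1 Orbits at negative radius

Let $J(L)=\oint\sqrt\Theta\,|d\theta|$ over one polar period, with $C=C_c(L)$. Since $C_c$ is the minimum of $P^2/\Delta$, we have $C_c'=-2aP(e)/\Delta(e)$. The integrand of $J$ vanishes at the turning points, so

$$
\frac{dJ}{dL}=\oint\Big[\frac{C_c'}2+a-\frac{L}{\sin^2\theta}\Big]d\tau=-\Phi(L).
$$

The non-strict form of Eq. (11) at $r=0$ gives $\sqrt\Theta\le k\le a-L$. Also $u=\ell/S(u)>L$, so the polar range shrinks to the equator as $L\to a$. Hence

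$$
0<J=o(a-L)\qquad\text{as }L\to a .
$$

If $\Phi$ were constant, $J$ would equal $\Phi\cdot(a-L)$, which is incompatible with this estimate.

### A.2 Exterior orbits

For $a<M$, $L$ ranges over an interval containing $0$, whose ends are the prograde and retrograde circular equatorial orbits [4,12]. On each side of $L=0$ the polar turning points are simple, so $\Phi$ is analytic.

As $L\to0^\pm$, each of the two passages near a pole contributes $\pm\pi$ to $\oint L\,d\tau/\sin^2\theta$. The remaining terms of Eq. (10) are continuous. Thus

$$
\Phi(0^+)-\Phi(0^-)=4\pi .
\tag{15}
$$

On the circular orbits, $z=\sqrt{e/M}>1$ solves $z^3-3z\pm2a/M=0$, with the upper sign for the prograde orbit [12]. There $C=(L-a)^2$ and $R(0)=0$, so Eq. (4) gives $L^2-a^2=3e^2$. Small polar oscillations therefore have Mino frequency $\sqrt3\,e$.

Equations (3) and (5) give

$$
\frac{d\varphi}{d\tau}=\frac{e^2(3M-e)}{a(e-M)}=\pm\frac{2e^2}{z(e-M)} .
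$$

At the two ends of the family we thus have

$$
\Phi\to\pm\frac{4\pi}{\sqrt3}\,g(z),\qquad g(z)=\frac{z}{z^2-1}.
$$

Let $z_p$ and $z_r$ be the prograde and retrograde values. If $\Phi$ were constant on both branches, Eq. (15) would give $g(z_p)+g(z_r)=\sqrt3$.

Adding the two cubic equations gives $z_p^2-z_pz_r+z_r^2=3$. Since $z_p\ne z_r$, this implies $(z_p+z_r)/2<\sqrt3$. The function $g$ is convex and decreasing on $z>1$, so

$$
g(z_p)+g(z_r)>2g(\sqrt3)=\sqrt3 .
$$

This is a contradiction.

For $a=M$, the prograde branch is $0<L<2M$. As $L\to2M$ we have $e\to M$ and $C\to4M^2$, and the polar period tends to a positive limit. In Eq. (10),

$$
\frac{aP(e)}{\Delta(e)}-a=M\,\frac{e+M}{e-M}\to\infty,
$$

while the last term is positive. So $\Phi$ is unbounded on this branch, and in particular is not constant.
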